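\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\PNEXP}{\mathsf{P^{NEXP}}}
\newcommand{\PNEXPc}{\mathsf{P^{NEXP[O(1)]}}}
\newcommand{\EXPN}{\mathsf{EXP^{poly\mbox{-}NEXP}}}
\newcommand{\ncRIP}{\mathsf{ncRIP}}
\newcommand{\cncRIP}{\mathsf{O}(1)\mbox{-}\mathsf{ncRIP}}
\newcommand{\pncRIP}{\mathsf{poly}(n)\mbox{-}\mathsf{ncRIP}}
\newcommand{\encRIP}{\mathsf{exp}(n)\mbox{-}\mathsf{ncRIP}}
\newcommand{\OddMax}{\mathsf{OddMax}}

\title{Non-Cooperative Rational Proofs via Odd Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

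\begin{document}
\maketitle

\begin{abstract}
In a non-cooperative rational interactive proof, a polynomial-time verifier pays several self-interested provers and reads the answer to a decision problem off their equilibrium play. Chen, McCauley and Singh introduced this model and characterized its power under a polynomial utility gap as $\PNEXP$. Their proof relies on $\mathsf{MIP}=\NEXP$, a pruning of the game tree, and a search over payment intervals.

We give a short proof that needs none of these. Both directions go through one question: is the largest number in an $\NEXP$ set odd? A graph-coloring test turns this question into a protocol, and an integer score on equilibria turns any protocol into this question.

The proof shows more: constant, polynomial and exponential utility gaps all give exactly $\PNEXP=\EXPN$. This recovers the exponential-gap characterization as well. It also shows that the published constant-gap characterization holds if and only if $\PNEXP=\PNEXPc$.
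\end{abstract}

\section{Introduction}

Payments let a weak client obtain reliable answers from powerful servers that it has no reason to trust. Rational proofs~\cite{AM} make this precise for one server, and multi-prover rational proofs~\cite{MRIP} do so for a team that shares its earnings. Chen, McCauley and Singh~\cite{CMS} consider servers that each look after their own earnings. They call the resulting games \defn{non-cooperative rational interactive proofs} (ncRIP).

Suppose that Arthur, the client, wants to know whether the largest number with some property is odd. A number with the property has a certificate, but the certificate is exponentially long. Arthur can ask two servers to name a number, spot-check their certificate, and pay a little more for larger numbers. He can ask a third server to predict the parity of the number they will name. In this paper we show that this one game has the full power of ncRIP.

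\paragraph*{Structure of the game.}
Arthur is the \defn{verifier} and the servers are the \defn{provers}. The provers' behavior is described by a \defn{dominant strong sequential equilibrium}, which is selected by comparing equilibria on larger and larger parts of the game tree. A protocol has \defn{utility gap} $\alpha$ if, roughly, a wrong answer costs some deviating prover more than $1/\alpha$. Section~\ref{sec:model} gives the definitions.

\paragraph*{Comparison to previous work.}
The central result of~\cite{CMS} is $\pncRIP=\PNEXP$ (Theorem~2 there), and we know of no other proof of it. The lower bound in~\cite{CMS} composes a protocol for oracle queries with the two-prover proof system for $\NEXP$~\cite{BFL,FL}, and analyzes the messages of that system. The upper bound prunes the verifier's random moves, searches through intervals of payments, and traverses the pruned tree twice. A separate protocol, together with results on cooperative provers, gives $\encRIP=\EXPN$ (Theorem~3 there).

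\subsection{Contributions and Results}

We prove both characterizations at once; see Figure~\ref{fig:results}. Here $\ncRIP$ is the class with no gap requirement, and $\EXPN$ is exponential time with polynomial-length queries to an $\NEXP$ oracle. The only result we use without proof is the $\NEXP$-completeness of succinct 3-colorability.

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\begin{theorem}\label{thm:main}
$\cncRIP=\pncRIP=\encRIP=\ncRIP=\PNEXP=\EXPN$.
\end{theorem}
\begin{corollary}\label{cor:const}
$\cncRIP=\PNEXPc$ if and only if $\PNEXP=\PNEXPc$.
\end{corollary}
\end{minipage}}
\caption{The power of non-cooperative rational proofs.}\label{fig:results}
\end{figure}

\paragraph*{One protocol.}
Our protocol has three provers and five rounds, like the $\PNEXP$ protocol of~\cite{CMS}. It needs no probabilistically checkable proof. A bad certificate is caught with only exponentially small probability, but this is enough, because the reward for naming a large number is smaller still. The constant gap comes from separate payments attached to the answer bit.

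\paragraph*{One binary search.}
Equilibrium selection proceeds by height in the game tree, and there are only polynomially many heights. For each height we add up all the relevant payments into one integer. Concatenating these integers gives a score of polynomial length, and an equilibrium of maximum score is dominant. The utility gap is never used.

\paragraph*{The constant-gap class.}
Theorem~1 of~\cite{CMS} states that $\cncRIP=\PNEXPc$, where the machine makes a constant number of oracle queries. We prove the inclusion $\supseteq$. We do not prove the inclusion $\subseteq$: by Corollary~\ref{cor:const} it is equivalent to a collapse that, to our knowledge, is open. Remark~\ref{rem:const} discusses this.

\section{The Model and a Normal Form}\label{sec:model}

The definitions in Sections~\ref{sec:sse} and~\ref{sec:gap} are those of~\cite{CMS}.

\paragraph*{Notation.}
On an input $x$ of length $n$, a polynomial-time verifier $V$ with private fair coins exchanges private messages with polynomially many unbounded provers $P_j$. It then outputs an answer bit and pays $R_j$ to $P_j$. Each payment, and their sum, lies in $[-1,1]$. Payments are written in binary; this convention is implicit in~\cite{CMS}, where expected payments have polynomially many bits.

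The protocol defines an extensive-form game with perfect recall, in which the provers move one at a time and use pure strategies. An \defn{information set} of a prover consists of the histories at which he has seen a given sequence of messages. The random moves of $V$ are Nature moves, and each Nature node is an information set by itself. An information set is \defn{reachable} under a strategy profile $s$ if play enters it with positive probability.

We write $u_j(s)$ for the expected payment of $P_j$, and $u_j(s\mid h)$ for his expected payment when play starts at history $h$. For reachable $I$, we write $u_j(s\mid I)$ for the expectation conditioned on entering $I$.

\subsection{Solution Concept}\label{sec:sse}

A profile $s$ is a \defn{strong sequential equilibrium} (SSE) if, at each information set $I$ of each prover, his strategy is a best response to the others' strategies. If $I$ is reachable, this is required for the belief on $I$ given by Bayes' rule. Otherwise it is required for every belief on $I$, or equivalently, by linearity, at every single history in $I$.

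Let $H_I$ be the set of histories with a prefix in $I$. It is a \defn{subform}~\cite{KW} if it contains every information set that it meets. Its \defn{height} is the largest number of moves from $I$ to a leaf. The \defn{values} of $s$ on a subform $H_I$ are the numbers
\[
v_{j,h}(s)=\begin{cases}u_j(s\mid I)&\text{if $I$ is reachable under $s$,}\\ u_j(s\mid h)&\text{otherwise,}\end{cases}
\]
one for each $h\in I$ and each prover $P_j$ who acts in $H_I$. We say that $s$ \defn{weakly dominates} $s'$ on $H_I$ if $v_{j,h}(s)\ge v_{j,h}(s')$ for all these $j$ and $h$. Thus the comparison again uses Bayes' rule where it applies, and all beliefs where it does not (see also Remark~\ref{rem:beliefs}).

\begin{definition}[Dominant SSE]
Let $D_0$ be the set of SSEs. For $k\ge1$, let $D_k$ consist of those $s\in D_{k-1}$ that weakly dominate every $s'\in D_{k-1}$ on every subform of height $k$. A \defn{dominant SSE} is a profile that lies in every $D_k$.
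\end{definition}

\begin{definition}[ncRIP]
A protocol is an ncRIP protocol for $L$ if, for every $x$, a dominant SSE exists, and under every dominant SSE the answer bit is correct (it is $1$ exactly when $x\in L$) with probability~$1$.
\end{definition}

\subsection{Utility Gap}\label{sec:gap}

\begin{definition}[Utility Gap]\label{def:gap}
An ncRIP protocol has utility gap $\alpha(n)$ if the following holds for every dominant SSE $s^*$ and every profile $s'$ that gives the wrong answer. There are a subform $H_I$ with $I$ reachable under $s'$, and a prover $P_j$ who acts in $H_I$ and has deviated from $s^*$, such that
\[
u_j(s'_{-I},s^*_I)-u_j(s')>1/\alpha(n).
\]
Here $(s'_{-I},s^*_I)$ follows $s^*$ inside $H_I$ and $s'$ elsewhere.
\end{definition}

Constant, polynomial and exponential $\alpha$ give the classes $\cncRIP\subseteq\pncRIP\subseteq\encRIP\subseteq\ncRIP$.

\subsection{Odd Maxima}

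\begin{definition}\label{def:oddmax}
A language $L$ is in $\OddMax$ if there are a polynomial $m$ and nonempty sets $Y_x\subseteq\{0,\dots,2^{m(|x|)}-1\}$ such that $\{(x,y):y\in Y_x\}\in\NEXP$, and $x\in L$ exactly when $\max Y_x$ is odd.
\end{definition}

This class is modeled on the odd-maximum problems of Krentel~\cite{Krentel} and Wagner~\cite{Wagner}. The next lemma is Hemachandra's census argument~\cite{Hem}. It is not new, and we include the proof for completeness.

\begin{lemma}\label{lem:census}
$\OddMax=\PNEXP=\EXPN$.
\end{lemma}

\begin{proof}
The question ``does $Y_x$ contain a number that is at least $N$?'' is in $\NEXP$, so binary search gives $\OddMax\subseteq\PNEXP$. Clearly $\PNEXP\subseteq\EXPN$.

Now let an exponential-time machine $M$ decide $L$ with queries of length at most $q(n)$ to an oracle $O\in\NEXP$, where $q$ is a polynomial. Clock $M$ so that these bounds hold for every oracle. Let $O_x$ be the set of strings in $O$ of length at most $q(n)$, and put
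\[
Y_x=\{\,2|S|+M^S(x)\;:\;S\subseteq O_x\,\},
\]
where $M^S(x)\in\{0,1\}$ is the output of $M$ with oracle $S$. These numbers are less than $2^{q(n)+2}$. Membership in $Y_x$ is in $\NEXP$: guess $S$ together with a witness for each of its elements, and run $M$. The maximum is attained only by $S=O_x$, so its last bit is $M^O(x)$.
\end{proof}

\section{Lower Bound: A Constant-Gap ncRIP Protocol}\label{sec:lower}

In this section we turn an odd-maximum question into a protocol. The certificates are graph colorings.

\begin{fact}[Succinct 3-colorability is $\NEXP$-complete~\cite{PY}]\label{fact:color}
For every $K\in\NEXP$ there are a polynomial $\ell\geq 1$ and graphs $G_w$ on the vertex set $\{0,1\}^{\ell(|w|)}$ such that $w\in K$ if and only if $G_w$ is 3-colorable, and adjacency of $a$ and $b$ in $G_w$ is decidable from $(w,a,b)$ in polynomial time.
\end{fact}

Let $L\in\OddMax$, with $m$ and $Y_x$ as in Definition~\ref{def:oddmax}. Writing $y$ with exactly $m$ bits, we obtain graphs $G_{x,y}$ on a common vertex set $\{0,1\}^\ell$ such that $G_{x,y}$ is 3-colorable exactly when $y\in Y_x$. Put
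\[
y^*=\max Y_x,\qquad c^*=y^*\bmod 2,\qquad \varepsilon=2^{-m-2\ell}.
\]
The correct answer bit is $c^*$.

The protocol is in Figure~\ref{fig:protocol}. Informally, $P_2$ does best when he and $P_3$ bid $y^*$ and color its graph properly. The payment of $P_3$ is fixed before he moves, so dominance selects the play that is best for $P_2$. Then $P_1$ must predict the parity of $y^*$. For the gap, we make $P_1$ prefer the answer $0$ and $P_3$ prefer the answer $1$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
On input $x$, the protocol $(V,P_1,P_2,P_3)$ runs as follows.
\begin{enumerate}
\item $P_1$ sends a bit $c$. This is the answer bit.
\item In one Nature move, $V$ draws independent uniform vertices $a,b\in\{0,1\}^\ell$. It sends $(c,a)$ to $P_2$.
\item $P_2$ returns a bid $y\in\{0,\dots,2^m-1\}$ and a color $\gamma\in\{1,2,3\}$.
\item $V$ sends $(c,b)$ to $P_3$.
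\item $P_3$ returns a bid $z$ and a color $\delta$ from the same ranges.
\end{enumerate}
A malformed reply is read as bid $0$ and color $1$. The \emph{test passes} if all of the following hold:
\[
y=z;\qquad \gamma=\delta\ \text{ if } a=b;\qquad \gamma\ne\delta\ \text{ if $a,b$ are adjacent in $G_{x,y}$}.
\]
The payments, in units of $1/4$, are
\[
R_1=\begin{cases}2-c&\text{if } z\equiv c \pmod 2,\\0&\text{otherwise,}\end{cases}\qquad
R_2=\begin{cases}\varepsilon y&\text{if the test passes,}\\-1&\text{otherwise,}\end{cases}\qquad
R_3=c.
\]
\end{minipage}}
\caption{A constant-gap ncRIP protocol for $\OddMax$.}\label{fig:protocol}
\end{figure}

\begin{lemma}\label{lem:lower}
Every $L\in\OddMax$ has a 3-prover 5-round ncRIP protocol with utility gap $5$.
\end{lemma}

\begin{proof}
We use the protocol in Figure~\ref{fig:protocol} and count in units of $1/4$. Each payment and their sum lie between $-1$ and $3$ units, so the budget is respected. Write $u_2(s\mid c)$ for the expected payment of $P_2$ from the Nature node that follows the bit $c$.

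\begin{claim}\label{clm:test}
For every profile $s$ and each bit $c$, we have $u_2(s\mid c)\le\varepsilon y^*$. If equality holds, then after $c$ both provers bid $y^*$ on every vertex.
\end{claim}

\begin{proof}
If the test fails on some pair $(a,b)$, then $u_2(s\mid c)<-2^{-2\ell}+\varepsilon2^m=0\le\varepsilon y^*$. So suppose that it passes on every pair. The bid of $P_2$ on any $a$ equals the bid of $P_3$ on any $b$, so all bids are one number $y$. The pairs with $a=b$ show that the two provers use the same coloring. The adjacent pairs show that it is a proper coloring of $G_{x,y}$. Hence $y\in Y_x$, and $u_2(s\mid c)=\varepsilon y\le\varepsilon y^*$.
\end{proof}

Call $s$ \emph{optimal} if $u_2(s\mid c)=\varepsilon y^*$ for both bits $c$.

\paragraph*{An optimal SSE exists.}
Let $P_1$ send $c^*$. After either bit, let $P_2$ and $P_3$ bid $y^*$ and answer from one fixed proper coloring of $G_{x,y^*}$. The test always passes, so this profile is optimal. It is an SSE, because every prover plays a best response at each single history where he moves:
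\begin{itemize}
\item $P_3$ cannot affect his payment.
\item $P_2$ receives $\varepsilon y^*$. Since $P_3$ will bid $y^*$, any other reply earns $\varepsilon y^*$ or $-1$.
\item $P_1$ receives $2-c^*>0$, and the other bit earns $0$.
\end{itemize}

\paragraph*{The dominant SSEs are the optimal SSEs.}
An information set of $P_2$ does not root a subform, because the information sets of $P_3$ that follow it also contain histories with other values of $a$. So there are three kinds of subforms.
\begin{itemize}
\item \emph{The information sets of $P_3$ (height 1).} Only $P_3$ acts, and his payment is constant on the subform. Hence $D_2=D_1=D_0$.
\item \emph{The two Nature nodes (height 3).} These root subforms because $P_2$ and $P_3$ are both told $c$. Only these two provers act, and their values are $u_2(s\mid c)$ and $c$. By Claim~\ref{clm:test} and the existence of an optimal SSE, $D_3$ is the set of optimal SSEs.
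\item \emph{The whole game (height 4).} In an optimal SSE, $P_3$ bids $y^*$ after both bits, so the unique best response of $P_1$ is $c^*$. All members of $D_3$ therefore have the same expected payments $(2-c^*,\ \varepsilon y^*,\ c^*)$, and $D_4=D_3$.
\end{itemize}
Thus a dominant SSE exists, and every dominant SSE gives the answer $c^*$.

\paragraph*{The gap.}
Let $s^*$ be a dominant SSE, and let $s'$ give the wrong answer. Then $P_1$ has deviated. We take $H_I$ to be the whole game, so Definition~\ref{def:gap} compares $s^*$ with $s'$.
\begin{itemize}
\item If $c^*=0$, then $u_1(s^*)=2$ and $u_1(s')\le1$.
\item If $c^*=1$ and under $s'$ prover $P_3$ always bids $y^*$ after $c=0$, then $u_1(s^*)=1$ and $u_1(s')=0$.
\item Otherwise $c^*=1$ and $P_3$ has deviated too. Here $u_3(s^*)=1$ and $u_3(s')=0$.
\end{itemize}
In each case a prover who has deviated loses at least one unit, and $1/4>1/5$.
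\end{proof}

\section{Upper Bound: Scoring the Equilibria}\label{sec:upper}

In this section we turn an arbitrary ncRIP protocol into an odd-maximum question. A nondeterministic exponential-time machine can guess a profile and check that it is an SSE. We handle dominance by maximizing a score.

\begin{lemma}\label{lem:upper}
$\ncRIP\subseteq\OddMax$.
\end{lemma}

\begin{proof}
Fix an ncRIP protocol for $L$ and an input $x$. Choose a polynomial $t=t(n)\geq1$ that bounds the number of provers, the depth of the game tree, the number of coins and the number of bits in a payment, and such that there are at most $2^t$ histories. The game tree can be written down in exponential time.

\paragraph*{The score.}
For $1\le k\le t$, let $T_k(s)$ be the list of all values $v_{j,h}(s)$ on all subforms of height $k$. It has at most $t2^t$ entries, and its index set does not depend on $s$.

Each value is the average of a payment over a nonempty set of coin strings in $\{0,1\}^t$. So it is a rational in $[-1,1]$ with denominator at most $2^{2t}$. Two distinct such rationals differ by at least $2^{-4t}$, and hence the map $v\mapsto\lfloor2^{4t}(1+v)\rfloor$ is strictly increasing on them. Put
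\[
\Phi_k(s)=\sum_{v\text{ in }T_k(s)}\big\lfloor2^{4t}(1+v)\big\rfloor ,
\]
a nonnegative integer less than $2^{6t+1}$. Let $c(s)$ be the answer bit under $s$ when all coins are $0$. The \defn{score} of $s$ is the integer whose binary expansion is the concatenation
\[
\Phi_1(s)\;\Phi_2(s)\;\cdots\;\Phi_t(s)\;c(s),
\]
with $6t+1$ bits for each $\Phi_k(s)$. Comparing scores means comparing these sequences lexicographically.

\begin{claim}\label{clm:score}
An SSE $s$ whose score is maximum among all SSEs is dominant.
\end{claim}

\begin{proof}
Let $s^*$ be a dominant SSE. We show by induction on $k$ that $s\in D_k$ and that $T_i(s)=T_i(s^*)$ for all $i\le k$. The case $k=0$ is trivial.

Assume the statement for $k-1$. Since $s\in D_{k-1}$ and $s^*\in D_k$, we have $T_k(s^*)\ge T_k(s)$ entry by entry. If some entry were strictly larger, then $\Phi_k(s^*)>\Phi_k(s)$. As $\Phi_i(s^*)=\Phi_i(s)$ for $i<k$, the score of $s^*$ would exceed that of $s$, a contradiction. So $T_k(s)=T_k(s^*)$. On each subform of height $k$, the profile $s$ therefore weakly dominates every profile that $s^*$ does. Hence $s\in D_k$.
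\end{proof}

Let $Y_x$ be the set of scores of SSEs. It is nonempty, and its elements have $t(6t+1)+1$ bits. Membership in $Y_x$ is in $\NEXP$: guess a profile, check that it is an SSE (Lemma~\ref{lem:verify}), and compute its score. By Claim~\ref{clm:score}, the last bit of $\max Y_x$ is $c(s)$ for a dominant SSE $s$. A dominant SSE gives the correct answer on every coin string, so $\max Y_x$ is odd exactly when $x\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:const}]
By Lemmas~\ref{lem:lower} and~\ref{lem:upper},
\[
\OddMax\subseteq\cncRIP\subseteq\pncRIP\subseteq\encRIP\subseteq\ncRIP\subseteq\OddMax .
\]
Lemma~\ref{lem:census} identifies this class with $\PNEXP$ and $\EXPN$. The corollary follows from $\cncRIP=\PNEXP$.
\end{proof}

\begin{remark}\label{rem:const}
\normalfont
The argument for $\cncRIP\subseteq\PNEXPc$ in~\cite{CMS} locates a dominant SSE from expected payments known to constant precision. Definition~\ref{def:gap} does not guarantee that this precision suffices. Our protocol has a constant gap, yet its dominant SSEs are singled out by exponentially small differences in the payment of $P_2$. This is possible because the definition measures the gain when all provers in a subform return to $s^*$ together. A definition based on unilateral gains might give different classes, and we make no claim about it.
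\end{remark}

\begin{remark}\label{rem:beliefs}
\normalfont
The wording of~\cite{CMS} also allows a stricter reading of weak dominance, in which the arbitrary beliefs for $s$ and for $s'$ are chosen independently. The condition is then $\min_h v_{j,h}(s)\ge\max_h v_{j,h}(s')$ for each acting $P_j$. Both proofs apply unchanged. In Lemma~\ref{lem:lower}, every subform has a single root or a constant payment for its only acting prover. Claim~\ref{clm:score} uses only that dominance implies an entrywise inequality of values, and that it depends on a profile only through its values.
\end{remark}

\section{Additional Related Work}

\paragraph*{Rational proofs.}
Opening with the answer bit, and arranging payments so that optimal play reveals it, is the pattern of~\cite{MRIP,CMS}. Chen, McCauley and Singh~\cite{MRIP} already gave a cooperative protocol for $\NEXP$ that avoids $\mathsf{MIP}=\NEXP$ by using scoring rules; it has an exponential gap. Scaling rewards down so that one incentive takes priority over another is a familiar device, used for example by Musatov and Potapov~\cite{MP}. Making two isolated provers act as one fixed table by cross-checking them goes back to Fortnow, Rompel and Sipser~\cite{FRS}.

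\paragraph*{Oracle classes.}
Hemachandra~\cite{Hem} used census information to collapse the strong exponential hierarchy. Malizia~\cite{Mal} gives characterizations closely related to Lemma~\ref{lem:census}, and also treats exponential-time machines with short queries. What we add to these ideas is the protocol of Section~\ref{sec:lower} and the score of Section~\ref{sec:upper}.

\section{Verifying a Strong Sequential Equilibrium}

It remains to justify the check used in Lemma~\ref{lem:upper}. The statement appears in~\cite{CMS}, where it is derived from a one-shot deviation principle. We prove it directly with the standard best-response recursion for a player with perfect recall~\cite{KM}.

\begin{lemma}\label{lem:verify}
Given the game tree and a profile $s$, one can decide whether $s$ is an SSE in time polynomial in the size of the description of the tree.
\end{lemma}

\begin{proof}
Consider an information set $I$ of $P_j$ and a belief $\mu$ on it. We must check the Bayes belief if $I$ is reachable, and the $|I|$ point beliefs otherwise. For each of them it suffices to compute the payment of a best response and compare it with the payment under $s$.

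For a leaf $z$ below $h\in I$, let $w(z)$ be $\mu(h)R_j(z)$ times the probability that Nature and the other provers make their moves on the path from $h$ to $z$. A strategy of $P_j$ earns the sum of $w(z)$ over the leaves that agree with its choices from $I$ onward.

By perfect recall, each later information set $J'$ of $P_j$ has a unique parent $(J,a)$, consisting of his previous information set and the action he took there. So these information sets form a tree with root $I$, and choices in different branches can be optimized separately. The best response therefore earns $W(I)$, where
\[
W(J)=\max_a\Bigg(\sum_{\substack{z:\ \text{the last move of $P_j$}\\ \text{before $z$ is $a$ at $J$}}}w(z)\;+\sum_{J'\text{ with parent }(J,a)}W(J')\Bigg).
\]
This recursion is evaluated from the bottom up in polynomial time.
\end{proof}

\end{document}
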